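\documentclass[11pt]{amsart}
\usepackage{amssymb,url}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Membership in solvable matrix groups]
{Membership testing in solvable matrix groups over infinite domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finitely generated fields $\F$ and degrees $n$ for which
membership in finitely generated solvable-by-finite subgroups of $\GL(n,\F)$
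is decidable. An algorithm exists precisely when $n\leq 3$, or $\F$ is finite
or a number field. Over every other field there is a fixed centre-by-metabelian
group of $4\times 4$ triangular matrices in which subgroup membership is
undecidable. The same construction shows that conjugacy and isomorphism are
undecidable for solvable groups of degree $4$ over these fields.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we settle the decidability of membership testing for solvable
matrix groups, in every degree and over every finitely generated field. The
problem is to decide, given $g,g_1,\ldots,g_r\in\GL(n,\F)$, whether $g$ lies in
$\langle g_1,\ldots,g_r\rangle$.

Detinko and Flannery \cite{DFNil} gave algorithms for nilpotent matrix groups
over a broad range of infinite fields. Their programme was later extended to
solvable-by-finite groups, which form the more tractable side of the Tits
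alternative. They name membership testing as one of the foremost open
computational problems for this class \cite{DFSurvey}; see also
\cite[Section~4]{DFPractical}. Our main result says exactly when an algorithm
exists.

\begin{theorem}\label{main}
Let $\F$ be a finitely generated field and let $n\geq 1$. Membership in finitely
generated solvable-by-finite subgroups of $\GL(n,\F)$ is decidable if and only
if one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $\F$ is a finite field or an algebraic number field;
\item[{\rm (ii)}] $n\leq 3$.
\end{itemize}
\end{theorem}

The number field case is due to Kopytov \cite{Kop68}. We give an algorithm for
case (ii), and show that there is none in the remaining cases. A field that is
not algebraic over its prime subfield contains $\Q(x)$ or $\F_p(x)$, so the
negative part follows from the next theorem. We write $\T(n,\F)$ for the group
of invertible upper triangular matrices.

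\begin{theorem}\label{four}
Let $\F=\Q(x)$, or $\F=\F_p(x)$ for any prime $p$. There are finitely generated
centre-by-metabelian groups $H\leq G\leq \T(4,\F)$, an element $g\in G$, and a
computable sequence $z_0,z_1,\ldots$ of central elements of $G$, such that the
following conditions on $n$ are equivalent and define a non-recursive set:
\begin{itemize}
\item[{\rm (i)}] $z_n\in H;$
\item[{\rm (ii)}] $g$ and $gz_n$ are conjugate in $G;$
\item[{\rm (iii)}] $\langle H,z_n\rangle\cong H$.
\end{itemize}
\end{theorem}

Thus one indeterminate is enough, even over a finite field of constants. The
groups are also close to the decidable cases in structure, since subgroup
membership and conjugacy are decidable in finitely generated metabelian groups
\cite{Rom74,Noskov}.

Section~\ref{encoding} encodes certain functional equations in the centre of a
triangular group. This gives a short proof of undecidability in degree $5$.
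Degree $4$ needs further ideas, especially over $\F_p(x)$, and is treated in
Section~\ref{degreefour}. Section~\ref{degreethree} contains the algorithm for
degree at most $3$. We are concerned with decidability only, and make no claims
about running time.

\section{Related results}

Membership is undecidable for finitely generated subgroups of $\GL(4,\Z)$, by
Mihailova's fibre product construction \cite{Mihailova}. For other negative
results in that setting see \cite{BK,DongRauzy}. The groups involved contain
non-abelian free subgroups.

For solvable groups over number fields, membership is decidable \cite{Kop68},
and so are some related problems about semigroups \cite{BodartDong}. These
groups have finite Pr\"ufer rank, which usually fails once an indeterminate is
present. Romanovskii solved the membership problem in metabelian and in
abelian-by-nilpotent groups \cite{Rom74,Rom80}, and Dong \cite{Dong} has
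recently studied it in wreath products. Our algorithm in degree $3$ follows
Romanovskii in reducing to modules over commutative rings.

A second paper of Kopytov \cite{Kop71} has a title that refers to numbered
(i.e., computable) fields in general. We have not been able to consult that
paper and do not use it; its methods may overlap with those of
Section~\ref{degreethree}. Example~\ref{five} below shows, independently of
Section~\ref{degreefour}, that no positive result can cover all finitely
generated solvable groups over $\Q(x)$ or $\F_p(x)$.

Membership is undecidable in non-abelian free solvable groups of derived length
at least $3$ \cite{Umirbaev}, but these groups are not linear. Kharlampovich
\cite{Kharlampovich} simulated counter machines in a finitely presented
solvable group; see also \cite{KMS}. Her group is nilpotent-by-abelian, and
free nilpotent-by-abelian groups of given class are represented by generic
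triangular matrices \cite{Rom71}. So Mihailova's construction can be used to
obtain undecidability for \emph{some} solvable linear group. That route needs a
larger degree and many indeterminates. It does not reach $\Q(x)$, the global
fields $\F_p(x)$, or the critical degree.

We use several familiar devices. Triangular groups with a large centre go back
to Hall \cite{Hall}. Encoding a counter machine by affine maps on residue
classes is due to Minsky \cite{Minsky} and Conway \cite{Conway}. A reduction of
membership to connectivity in an infinite graph also appears in
\cite{Kazachkov}, for right-angled Artin groups. Our `definable' subgroups are
the positive-primitive subgroups of module theory. In positive characteristic
we use a formal B\"ottcher coordinate (cf.~\cite[Section~9]{Milnor}) and its
Faber polynomials. That construction is modelled on the action of Hecke
operators on principal parts at a cusp, but it needs no modular theory.

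\section{Encoding equations in triangular groups}\label{encoding}

Throughout this section $k$ is $\Z$ or $\F_p$, and $\F$ is the field of
fractions of $k[x]$. Put $R=k[t,t^{-1}]$, and fix
$u_1,\ldots,u_m\in\F^\times$.

A subgroup of the additive group $\F^e$ is \emph{basic} if it has the form
\[
\{f(u_1)b_1+\cdots+f(u_m)b_m \mid f\in R\},\qquad b_1,\ldots,b_m\in\F^e .
\]
A subgroup $E\leq \F^d$ is \emph{definable} if, for some $e\geq d$ and some
finite sum $W$ of basic subgroups of $\F^e$,
\begin{equation}\label{def}
E=\{c\in\F^d\mid (c,0)\in W\}.
\end{equation}
We call the last $e-d$ coordinates \emph{auxiliary}. An additive map from a
subgroup of $\F$ into $\F$ is \emph{definable} if its graph is definable.

\begin{lemma}\label{closure}
\begin{itemize}
\item[{\rm (i)}] Each finitely generated $k[u_i^{\pm1}]$-submodule of $\F^d$ is
definable.
\item[{\rm (ii)}] Definability is preserved by images under $\F$-linear maps,
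finite sums, finite direct products, intersection with an $\F$-subspace, and
finite intersections.
\item[{\rm (iii)}] Composites of definable maps are definable. So are images
and preimages of definable subgroups under definable maps.
\end{itemize}
\end{lemma}
\begin{proof}
A cyclic $k[u_i^{\pm1}]$-module is basic, which gives (i).

An $\F$-linear image of a basic subgroup is basic. Let $E$ be as in \eqref{def}
and let $\lambda$ be an $\F$-linear map on $\F^d$. To define $\lambda(E)$, apply
$(c,c')\mapsto(\lambda c,c')$ to $W$. To define $E\cap\ker\lambda$, apply
$(c,c')\mapsto(c,\lambda c,c')$ and regard the new coordinates as auxiliary. To
define a sum, use disjoint sets of auxiliary coordinates for the summands. A
direct product is a sum of linear images, and $E\cap E'$ is a projection of the
intersection of $E\times E'$ with the diagonal. This proves (ii).

Each group in (iii) is obtained from a direct product of definable groups by
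equating coordinates and projecting.
\end{proof}

The next result converts a definable subgroup into a matrix group of degree
$m+2$. The degree does not depend on the number of coordinates.

\begin{proposition}\label{group}
Let $E\leq\F^d$ be definable, and let $c_0,c_1,\ldots$ be a computable sequence
in a finitely generated $k[u_1^{\pm1}]$-submodule of $\F^d$. Then there are
finitely generated centre-by-metabelian groups $H\leq G\leq\T(m+2,\F)$, an
element $g\in G$, and a computable sequence of central elements $z_n$ of $G$,
such that each condition in Theorem~{\rm\ref{four}} is equivalent to $c_n\in E$.
\end{proposition}
\begin{proof}
Let $W\leq\F^e$ be as in \eqref{def}. We may replace $W$ by
$W\times k[u_1^{\pm1}]$, using one more auxiliary coordinate; this does not
change $E$. Continue to write $e$ for the number of coordinates. Let $\iota$ be
the endomorphism $x\mapsto x^e$ of $\F$. The map
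\[
\F^e\to\F,\qquad (a_0,\ldots,a_{e-1})\mapsto \textstyle\sum_j x^j\iota(a_j),
\]
is an $\iota$-semilinear bijection. After applying it, and replacing $u_i$ by
$\iota(u_i)$, we may assume that $E=W$ is a finite sum of basic subgroups of
$\F$. We may also assume that one summand is $x^{e-1}k[u_1^{\pm1}]$.

Put $D=\mathrm{diag}(u_1,\ldots,u_m)$ and $a_0=(1,\ldots,1)$. Each summand of
$W$ has the form $\{a_0f(D)b\mid f\in R\}$ for a column vector $b\in\F^m$. Let
$b_1,\ldots,b_s$ be these columns, with $b_1=(x^{e-1},0,\ldots,0)^\top$. Put
\[
A=a_0\,k[D^{\pm1}],\qquad B=\textstyle\sum_j k[D^{\pm1}]\,b_j .
\]
Then $W=a_0B$, and $ab\in W$ for all $a\in A$ and $b\in B$. Write
\[
M(a,b,c;X)=\begin{pmatrix}1&a&c\\0&X&b\\0&0&1\end{pmatrix},
\]
so that
\begin{equation}\label{mult}
M(a,b,c;X)\,M(a',b',c';X')=M(a'+aX',\ b+Xb',\ c+c'+ab';\ XX').
\end{equation}
Let $\delta=M(0,0,0;D)$, and put
\[
\rho(a)=M(a,0,0;1),\qquad \kappa(b)=M(0,b,0;1),\qquad \zeta(c)=M(0,0,c;1).
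\]
We have
\begin{equation}\label{rels}
\begin{gathered}
\delta^{-1}\rho(a)\delta=\rho(aD),\qquad
\delta\kappa(b)\delta^{-1}=\kappa(Db),\\
\rho(a)\kappa(b)=\kappa(b)\rho(a)\zeta(ab).
\end{gathered}
\end{equation}
Define $H=\langle\delta,\rho(a_0),\kappa(b_1),\ldots,\kappa(b_s)\rangle$. By
\eqref{mult} and \eqref{rels},
\[
H=\{M(a,b,c;D^i)\mid a\in A,\ b\in B,\ c\in W,\ i\in\Z\}.
\]
In particular,
\begin{equation}\label{centre}
H\cap\zeta(\F)=\zeta(W)\leq[H,H].
\end{equation}

Choose finitely many $\gamma_j\in\F$ whose $k[u_1^{\pm1}]$-span contains every
$c_n$. Let $G$ be generated by $H$ and the matrices
$\rho((x^{1-e}\gamma_j,0,\ldots,0))$. Commutators of their
$\langle\delta\rangle$-conjugates with $\kappa(b_1)$ show that $G$ contains
$z_n:=\zeta(c_n)$. The group $\zeta(\F)$ centralizes $G$, and $G$ is metabelian
modulo $G\cap\zeta(\F)$. By \eqref{centre}, $z_n\in H$ if and only if
$c_n\in W$.

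Put $g=\rho(a_0)$. Every $y\in G$ has the form $M(a,b,c;D^i)$ with $b\in B$. By
\eqref{mult}, $yg=gz_ny$ if and only if $a_0D^i=a_0$ and $c_n=-a_0b$. Hence $g$
is conjugate to $gz_n$ only if $c_n\in W$. If $c_n\in W$ then a suitable
$\kappa(b)$ is a conjugating element.

Finally, $\langle H,z_n\rangle$ has derived subgroup $[H,H]$. By
\eqref{centre}, its abelianization is
\[
H/[H,H]\ \times\ (\Z c_n+W)/W .
\]
Finitely generated abelian groups cancel from direct products. So
$\langle H,z_n\rangle\cong H$ only if $c_n\in W$, in which case the two groups
are equal.
\end{proof}

We now give a criterion for the existence of a non-recursive definable
subgroup. Let $I$ be $\Z$ or the set of positive integers. Suppose that we have
\begin{itemize}
\item additive groups $O_0\leq O\leq\F$, where $O_0$ is definable and $O$ lies
in a finitely generated $k[u_1^{\pm1}]$-module;
\item a computable family $(P_n)_{n\in I}$ in $O$ whose image is a basis of
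$O/O_0$, over $\Z$ or over a field of prime order.
\end{itemize}
For $j>1$ define additive groups
\[
\Gamma_j=(O_0\times O_0)+\langle (P_n,P_{jn})\mid n\in I\rangle,\qquad
Z_j=O_0+\langle P_n\mid n\in I,\ j\nmid n\rangle .
\]

\begin{proposition}\label{machine}
Let $r_1,r_2$ be coprime positive integers, and let $s_i>1$ divide $r_i$.
Suppose that $\Gamma_{r_i}$ and $Z_{s_i}$ are definable for $i=1,2$. Then there
are a definable $E\leq\F^d$ and a computable sequence $(c_n)$ in $O^d$ such that
$\{n\mid c_n\in E\}$ is not recursive.
\end{proposition}
\begin{proof}
By \cite[Chapter~14]{Minsky} there is a two-counter machine whose halting
problem on inputs $(n,0)$, $n\geq0$, is undecidable. Let its states be
$1,\ldots,d$, with initial state $1$ and halting state $d$. We may assume that
it empties both counters before halting. Each state $q\neq d$ carries one
instruction, of one of the following kinds:
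\begin{itemize}
\item[(a)] add $1$ to counter $i$ and go to $q'$;
\item[(b)] if counter $i$ is positive, subtract $1$ from it and go to $q'$;
otherwise go to $q''$.
\end{itemize}
Form a directed graph on $\{1,\ldots,d\}\times I$. An instruction (a)
contributes the edges $(q,n)\to(q',r_in)$. An instruction (b) contributes the
edges $(q,r_in)\to(q',n)$, together with the edges $(q,n)\to(q'',n)$ for
$s_i\nmid n$. On the vertices $(q,r_1^ar_2^b)$, the edges follow the machine
with counters $(a,b)$.

No vertex has two outgoing edges, and $(d,1)$ has none. So one end of an edge
has a directed path to $(d,1)$ if and only if the other end does. It follows
that $(1,r_1^n)$ and $(d,1)$ lie in the same component of the undirected graph
exactly when the machine halts on $(n,0)$.

Let $e_1,\ldots,e_d$ be the standard basis of $\F^d$. Let $E$ be generated by
$O_0^d$ and the vectors $P_ne_q-P_{n'}e_{q'}$, one for each edge
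$(q,n)\to(q',n')$. Then $E$ is the sum of $O_0^d$ and finitely many linear
images of the groups $\Gamma_{r_i}$ and $Z_{s_i}$, so it is definable. The
quotient $O^d/E$ has a basis indexed by the components of the graph. Therefore
$c_n=P_{r_1^n}e_1-P_1e_d$ lies in $E$ if and only if the machine halts on
$(n,0)$.
\end{proof}

\begin{example}\label{five}
Take $(u_1,u_2,u_3)=(x,x^2,x^3)$, $O=k[x^{\pm1}]$, $O_0=0$, and $P_n=x^n$ for
$n\in\Z$. Then $\Gamma_2=\{(f(x),f(x^2))\mid f\in R\}$ and $\Gamma_3$ are basic.
Also
\[
Z_2=x\,k[x^{\pm2}],\qquad Z_3=x\,k[x^{\pm3}]+x^2k[x^{\pm3}].
\]
So Propositions~\ref{group} and~\ref{machine} prove the analogue of
Theorem~\ref{four} in degree $5$. All matrix entries in this construction lie
in $k[x^{\pm1}]$. Hence membership is undecidable in the finitely generated
groups $\T(5,\Z[x^{\pm1}])$ and $\T(5,\F_p[x^{\pm1}])$.
\end{example}

\section{Undecidability in degree four}\label{degreefour}

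Now $m=2$, and we write $(u,v)$ for $(u_1,u_2)$. Only one change of variable
$f(u)\mapsto f(v)$ is available, whereas Proposition~\ref{machine} requires two
independent multipliers. In characteristic zero we find them on two components
of the reduction of a curve modulo $2$. In characteristic $p$ one comes from
the Frobenius map, and the other from unequal ramification at two places.

\subsection{Characteristic zero}

Let $k=\Z$, and put
\[
y_1=1+x,\qquad y_2=1+2/x,\qquad u=y_1y_2,\qquad v=y_1^2y_2^3 .
\]
Let $\Delta=\Z[y_1^{\pm1},y_2^{\pm1}]$.

\begin{lemma}\label{twocomponents}
The ring $\Delta$ is a finitely generated $\Z[u^{\pm1}]$-module. There are ring
homomorphisms $\pi_2,\pi_3:\Delta\to\F_2[t^{\pm1}]$ such that $\pi_j(u)=t$ and
$\pi_j(v)=t^j$.
\end{lemma}
\begin{proof}
We have $(y_1-1)(y_2-1)=2$, so $y_1+y_2=u-1$. Thus $y_1$ and $y_2$ are the roots
of $Y^2-(u-1)Y+u$, and $\Delta=\Z[u^{\pm1}]+\Z[u^{\pm1}]y_1$.

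The ring $\Z[X,X']/(XX'-2)$ is additively spanned by the powers of $X$ and the
powers of $X'$. It therefore embeds in $\Q(x)$ under $X\mapsto x$,
$X'\mapsto2/x$. Localizing, we see that $(y_1-1)(y_2-1)=2$ is a defining
relation for $\Delta$. So we may define $\pi_2$ by $(y_1,y_2)\mapsto(t,1)$, and
$\pi_3$ by $(y_1,y_2)\mapsto(1,t)$.
\end{proof}

\begin{proposition}\label{charzero}
Theorem~{\rm\ref{four}} holds for $\F=\Q(x)$.
\end{proposition}
\begin{proof}
Take $O=\Z[u^{\pm1}]$, $O_0=2O$, and $P_n=u^n$ for $n\in\Z$. Each $\ker\pi_j$ is
a finitely generated module over the Noetherian ring $O$, so it is definable.
For $j=2,3$,
\[
\Gamma_j=\{(f(u),f'(u))\mid f,f'\in R,\ f'(u)-f(v)\in\ker\pi_j\},
\]
because the last condition says that $f'(t)\equiv f(t^j)$ modulo $2$. Thus
$\Gamma_j$ is definable by Lemma~\ref{closure}. If $L_j$ is the second
projection of $\Gamma_j$ then $Z_2=uL_2$ and $Z_3=uL_3+u^2L_3$. Now apply
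Proposition~\ref{machine} with $r_1=s_1=2$ and $r_2=s_2=3$, and then
Proposition~\ref{group}.
\end{proof}

\subsection{Positive characteristic: definable maps}

Let $k=\F_p$, $\F=k(x)$, and $Q=p^2$. Put
\[
h=x^3-x+1,\qquad w=xh^Q=x^{3Q+1}-x^{Q+1}+x,\qquad \ell=\deg w=3Q+1 .
\]
Let $\Phi$ be the endomorphism $x\mapsto x^{-p}$ of $\F$. Thus
$\Phi(f)=f(1/x)^p$ and $\Phi^2(f)=f(x^Q)$. We choose
\[
u=\frac{(w-1)^2}{w},\qquad v=\Phi(u).
\]
Let $\Tr$ be the trace of $\F$ over $k(w)$. Let $J$ be the automorphism
$w\mapsto1/w$ of $k(w)$, and note that $J$ fixes $u$. Define
\[
\Delta_0=k[w,w^{-1},(w-1)^{-1}],\qquad \Delta=\Delta_0[x].
\]
Observe that $\Delta$ contains $k[x,x^{-1}]$.

\begin{lemma}\label{maps}
Both $\Delta_0$ and $\Delta$ are finitely generated $k[u^{\pm1}]$-modules. The
restrictions of $\Phi$, $\Tr$, and $J\circ\Tr$ to $\Delta$ are definable.
\end{lemma}
\begin{proof}
We have $w+w^{-1}=u+2$ and $(w-1)^{-1}=(w-1)/(uw)$. So $\Delta_0$ is generated
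by $1,w$ over $k[u^{\pm1}]$. Since $w$ is monic in $x$, the $\Delta_0$-module
$\Delta$ is generated by $1,x,\ldots,x^{\ell-1}$.

The maps $\Tr$ and $J\circ\Tr$ are $k(u)$-linear, so their graphs on $\Delta$
are finitely generated $k[u^{\pm1}]$-modules. The graph of $\Phi$ on $\Delta$ is
the sum of the basic groups $\{(f(u)b,\,f(v)\Phi(b))\mid f\in R\}$, where $b$
runs over module generators of $\Delta$.
\end{proof}

Elements of $\Delta$ may have several poles. The next two lemmas isolate the
pole at infinity.

\begin{lemma}\label{roots}
For each $\varepsilon\in\{0,1\}$ there is a non-zero $\alpha\in\overline{k}$
such that $w(\alpha)=\varepsilon$ and $w(1/\alpha)\notin\{0,1\}$.
\end{lemma}
\begin{proof}
For $\varepsilon=0$, let $\alpha$ be a root of $h$. From $\alpha^3=\alpha-1$ we
get $h(1/\alpha)=-\alpha$. Hence $w(1/\alpha)=-\alpha^{Q-1}\neq0$. Suppose that
$w(1/\alpha)=1$. Then $-\alpha=\alpha^Q$ is also a root of $h$. Since
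$h(x)+h(-x)=2$, this forces $p=2$ and $\alpha^4=\alpha$. But $h$ is an
irreducible cubic over $\F_2$, so it has no root in $\F_4$.

Now let $\varepsilon=1$. The derivative $h^Q$ of $w-1$ is coprime to $w-1$. So
$w-1$ has $\ell\geq13$ distinct roots $\alpha$, all non-zero. At most three of
them satisfy $w(1/\alpha)=0$. If $w(1/\alpha)=1$ then
\[
(h(\alpha)h(1/\alpha))^Q=w(\alpha)w(1/\alpha)=1,
\]
so $h(\alpha)h(1/\alpha)=1$. This equation has at most six solutions. Some root
therefore remains.
\end{proof}

\begin{lemma}\label{polys}
The groups $k[x]$ and $k$ are definable. So are the restrictions to $k[x]$ of
$\Phi^2$, $\Tr$, and $\Psi:=J\circ\Tr\circ\Phi$.
\end{lemma}
\begin{proof}
The group $\Delta'=\sum_{i=0}^{p-1}x^i\Phi(\Delta)$ is definable. It contains
$k[x]$, because $\Phi(k[x^{-1}])=k[x^p]$. Its elements are regular at every
non-zero $\alpha$ such that $w(1/\alpha)\notin\{0,1\}$.

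An element of $\Delta_0\setminus k[w]$, viewed as a function of $w$, has a pole
at some $\varepsilon\in\{0,1\}$. As a function of $x$, it then has a pole at
every root of $w-\varepsilon$. By Lemma~\ref{roots} it does not lie in
$\Delta'$. Thus $\Delta_0\cap\Delta'=k[w]$, and
$k[x]=\sum_{i=0}^{\ell-1}x^ik[w]$ is definable.

Both $k[x]$ and $\Phi(k[x])$ lie in $\Delta$, so the three maps are definable by
Lemmas~\ref{closure} and~\ref{maps}. Lastly,
$k=\{f\in k[x]\mid\Phi^2(f)=f\}$.
\end{proof}

\subsection{Positive characteristic: a common basis}

We construct a basis of $k[x]/k$ in which the three maps of Lemma~\ref{polys}
act as monomial operators. Let $L=k((x^{-1}))$, and let
\[
U=1+x^{-Q}k[[x^{-Q}]] .
\]
This is an abelian pro-$p$ group, so its elements have unique $\ell$th roots in
$U$. We have $w\in x^\ell U$. Put
\[
\widetilde w=\frac{1}{w(1/x)}=\frac{x}{1-x^{-Q}+x^{-3Q}}\in xU .
\]
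For $f\in L$ and $y\in x^\ell U$, let $f(y)\in L$ denote the result of
substituting $y$ for $x$.

\begin{lemma}\label{bottcher}
There are $y\in x^\ell U$ and $B\in xU$ such that
\[
\widetilde w(y)=w,\qquad B(y)=B^\ell .
\]
Both series can be computed to any precision.
\end{lemma}
\begin{proof}
The first equation says that $y$ is fixed by $y\mapsto w(1-y^{-Q}+y^{-3Q})$.
This map is an $x^{-1}$-adic contraction of the complete space $x^\ell U$, so it
has a fixed point.

Write $B=x\beta$. The second equation says that $\beta$ is fixed by
\[
\beta\mapsto \bigl(x^{-\ell}y\cdot\beta(y)\bigr)^{1/\ell}.
\]
This is a contraction of $U$. Indeed, substitution of $y$ multiplies the
valuation of a difference by $\ell$, and taking $\ell$th roots is an isometry of
$U$. Iterating the two maps computes the fixed points.
\end{proof}

For $n\geq1$ let $P_n\in k[x]$ be the polynomial part of $B^n$. Then $P_n$ is
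monic of degree $n$, so the $P_n$ form a computable basis of $k[x]/k$. We write
$\equiv$ for congruence modulo $k$.

\begin{lemma}\label{monomial}
The maps $\Phi^2$, $\Psi$, $\Tr$ preserve $k[x]$ and $k$. For all $n\geq1$,
\begin{itemize}
\item[{\rm (i)}] $\Phi^2(P_n)=P_{Qn};$
\item[{\rm (ii)}] $\Psi(P_n)\equiv P_{p\ell n};$
\item[{\rm (iii)}] $\Tr(P_n)\equiv P_n$ if $\ell\mid n$, and $\Tr(P_n)\equiv0$
otherwise;
\item[{\rm (iv)}] $P_n$ involves only monomials $x^j$ such that $Q$ divides
$n-j$.
\end{itemize}
\end{lemma}
\begin{proof}
All three maps fix constants, because $\ell=1$ in $k$. Since $B(x^p)=B^p$, we
have $P_n(x^p)=P_{pn}$. This gives (i). Part (iv) holds because $B\in xU$.

(ii) Let $f\in k[x]$. The only possible pole of $f(1/x)$ is $x=0$, so the only
possible pole of its trace is $w=0$. Thus $\Tr(f(1/x))=F(1/w)$ for a polynomial
$F$ over $k$.

In $k((w))$, this trace is the sum of the local traces at the places above
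$w=0$. Since $w$ has a simple zero at $x=0$, the completion at that place is
$k((x))=k((w))$, and its contribution is $f(1/x)$ itself. The other places
contribute elements of $k[[w]]$. Hence $F(1/w)-f(1/x)\in k[[x]]$. Replacing $x$
by $1/x$ gives
\[
F(\widetilde w)-f\in k[[x^{-1}]] .
\]
Take $f=P_{pn}$, so that $f(1/x)=\Phi(P_n)$ and $\Psi(P_n)=F(w)\in k[x]$. Then
$F(\widetilde w)-B^{pn}\in k[[x^{-1}]]$. Substituting $y$ for $x$ and using
Lemma~\ref{bottcher}, we obtain
\[
F(w)-B^{p\ell n}\in k[[x^{-1}]] .
\]
So $F(w)\equiv P_{p\ell n}$.

(iii) The ring $k[x]$ is free over $k[w]$, so $\Tr(k[x])\subseteq k[w]$. The
place $x=\infty$ is the only one above $w=\infty$. Hence $\Tr$ is the
restriction of the trace of $L$ over $k((w^{-1}))$.

Both $\widetilde w^{-1}$ and $B^{-1}$ are uniformizers of $L$. By
Lemma~\ref{bottcher}, the image of $L$ under $x\mapsto y$ is therefore equal to
both $k((w^{-1}))$ and $k((B^{-\ell}))$. As $L=k((B^{-1}))$, the trace of $B^n$
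is $\ell B^n=B^n$ when $\ell\mid n$, and is zero otherwise. The trace preserves
$k[[x^{-1}]]$, so (iii) follows on taking polynomial parts.
\end{proof}

\begin{proposition}\label{charp}
Theorem~{\rm\ref{four}} holds for $\F=\F_p(x)$.
\end{proposition}
\begin{proof}
Take $O=k[x]\subseteq\Delta$ and $O_0=k$, with the basis $(P_n)_{n\geq1}$ just
constructed. Lemma~\ref{monomial} gives
\begin{align*}
\Gamma_Q&=\{(f,f')\in O^2\mid \Phi^2(f)\equiv f'\},\\
\Gamma_{\ell^2}&=\{(f,f')\in O^2\mid \Psi^2(f)\equiv\Phi^2(f')\},\\
Z_Q&=k+\textstyle\sum_{i=1}^{Q-1}x^i\,\Phi^2(O),\\
Z_\ell&=\{f\in O\mid \Tr(f)\equiv0\}.
\end{align*}
For the second equality, note that $\Psi^2(P_n)\equiv\Phi^2(P_{\ell^2n})$ and
that $\Phi^2$ is injective on $O/k$. For the third, use part (iv) of the lemma
and the fact that $P_n$ is monic of degree $n$.

All four groups are definable, by Lemmas~\ref{closure} and~\ref{polys}. Apply
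Proposition~\ref{machine} with $r_1=s_1=Q$, $r_2=\ell^2$, $s_2=\ell$, and then
Proposition~\ref{group}.
\end{proof}

Propositions~\ref{charzero} and~\ref{charp} together prove Theorem~\ref{four}.

\begin{remark}
Each $z_n$ can be written as a word in the generators of $G$ by a search. So
the undecidability persists when elements of $G$ are given as words. The proof
of Proposition~\ref{group} also shows that the abelianization of a finitely
generated subgroup of $G$ cannot be computed from its generators.
\end{remark}

\section{Computing with solvable groups of degree at most three}
\label{degreethree}

In this section $\F$ is any finitely generated field, given as the field of
fractions of a finitely presented domain. Polynomial factorization and the
construction of finite extensions are effective over such fields
\cite{Seidenberg}.

\subsection{Further background}

\begin{lemma}\label{triangular}
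Let $G=\langle g_1,\ldots,g_r\rangle\leq\GL(n,\F)$ be solvable-by-finite. We can
find a finite extension $\K$ of $\F$, a matrix $c\in\GL(n,\K)$, generators of a
subgroup $G_0\leq G$ such that $c^{-1}G_0c\leq\T(n,\K)$, and a finite set
$X\subseteq G$ such that $G=XG_0$.
\end{lemma}
\begin{proof}
Enumerate the finite index subgroups of the free group of rank $r$, each with a
transversal and Schreier generators. At the same time enumerate the invertible
matrices over finite extensions of $\F$. Stop when a matrix triangularizes the
images in $G$ of one set of Schreier generators. The search terminates because
a solvable linear group has a subgroup of finite index that is triangularizable
over the algebraic closure \cite[Theorem~3.6]{Wehrfritz}.
\end{proof}

Membership in $G$ is thereby reduced to finitely many membership tests in a
triangular group. We need two further tools.

First, given non-zero elements of a finitely generated field, one can compute a
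basis of the lattice of multiplicative relations among them
\cite[Section~3.2]{DJK}. Hence we can find presentations of finitely generated
groups of diagonal matrices, and test membership in these groups.

Second, Gr\"obner bases over $\Z$ allow us to compute syzygies, test ideal
membership, and eliminate variables from submodules of free modules over
polynomial rings \cite[Chapters~3 and~4]{AL}. We use this as follows.

\begin{lemma}\label{nested}
Let $\K$ be a finitely generated field, and let $X$, $Y$ be finite sets of
variables. Let a homomorphism from $\Z[X,Y]$ to the product ring $\K^d$ be
given. Denote its image by $S$, and the image of $\Z[X]$ by $S_0$. Given
finitely many $c,c_i,c'_j\in\K^d$, we can
\begin{itemize}
\item[{\rm (i)}] compute generators of the $\Z[X,Y]$-module of linear relations
among them;
\item[{\rm (ii)}] decide whether $c\in\sum_iSc_i+\sum_jS_0c'_j$.
\end{itemize}
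\end{lemma}
\begin{proof}
Invert a common denominator in the given domain of $\K$, and take the $d$th
direct power. This yields a subring of $\K^d$ that contains all the data, with
an explicit presentation $\Z[X,Y,T]/\mathfrak a$. Compute the relations over
$\Z[X,Y,T]$ and eliminate $T$. This proves (i).

For (ii), compute the module of tuples $(\lambda_i,\mu_j,\nu)$ over $\Z[X,Y]$
such that
\[
\textstyle\sum_i\lambda_ic_i+\sum_j\mu_jc'_j=\nu c .
\]
Project it to the coordinates $(\mu_j,\nu)$, and then eliminate $Y$. The last
coordinates of the resulting $\Z[X]$-module form an ideal of $\Z[X]$. The answer
is positive exactly when this ideal contains $1$.
\end{proof}

\subsection{The unipotent subgroup}

Let $G=\langle g_1,\ldots,g_r\rangle\leq\T(3,\K)$, and let $N$ be the subgroup
of unitriangular matrices in $G$. Then $G/N$ is isomorphic to the group of
diagonal parts of elements of $G$, for which we can compute a presentation.
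Evaluating the relators at the $g_i$ gives $y_1,\ldots,y_s$ whose normal closure
in $G$ is $N$ (cf.~\cite[Subsection~4.2]{DFNil}).

Write $(a,b,c)$ for the unitriangular matrix with entries $a,b,c$ in positions
$(1,2)$, $(2,3)$, $(1,3)$. Let $M\leq\K^2$ be the image of $N$ under the
homomorphism $(a,b,c)\mapsto(a,b)$, and let $m_j$ be the image of $y_j$. Put
\[
C=\{c\in\K\mid(0,0,c)\in N\}.
\]
Conjugation by $g_i$ acts on $\K^2$ as a diagonal matrix $D_i$, and on $C$ as
multiplication by $\chi_i=\det D_i$. So $M$ is the module generated by the $m_j$
over $\Z[D_1^{\pm1},\ldots,D_r^{\pm1}]$. Let $\tau_i$ be the trace of $D_i$, and
define subrings of $\K$ by
\[
S_0=\Z[\chi_1^{\pm1},\ldots,\chi_r^{\pm1}],\qquad S=S_0[\tau_1,\ldots,\tau_r].
\]
The commutator of two unitriangular matrices with images $m,m'\in\K^2$ is
$(0,0,\det(m,m'))$. We may thus identify $[N,N]$ with the additive group
$C'\leq C$ generated by the $\det(m,m')$ for $m,m'\in M$.

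The following lemma is what distinguishes degree $3$ from degree $4$.

\begin{lemma}\label{derived}
The group $C'$ is the $S$-module generated by the finitely many elements
\[
\det(D_1^{\varepsilon_1}\cdots D_r^{\varepsilon_r}m_j,\ m_l),\qquad
\varepsilon_i\in\{0,1\},\quad 1\leq j,l\leq s .
\]
\end{lemma}
\begin{proof}
The identities
\begin{align*}
\chi_i^{\pm1}\det(m,m')&=\det(D_i^{\pm1}m,D_i^{\pm1}m'),\\
\tau_i\det(m,m')&=\det(D_im,m')+\det(m,D_im')
\end{align*}
show that $C'$ is an $S$-module. By the first identity, $C'$ is generated over
$S_0$ by the elements $\det(m,m_l)$ with $m\in M$. Now
$D_i^2=\tau_iD_i-\chi_i$ and $D_i^{-1}=\chi_i^{-1}(\tau_i-D_i)$. So every
$m\in M$ is an $S$-linear combination of the vectors
$D_1^{\varepsilon_1}\cdots D_r^{\varepsilon_r}m_j$. The result follows from
bilinearity of the determinant.
\end{proof}

\begin{lemma}\label{centralpart}
We can compute $c'_1,\ldots,c'_e\in\K$ such that $C=C'+\sum_jS_0c'_j$.
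\end{lemma}
\begin{proof}
Let $\Lambda$ be the polynomial ring over $\Z$ in $2r$ variables. As $G/N$ is
abelian, $N/[N,N]$ is a $\Lambda$-module, on which the variables act as
conjugation by the $g_i^{\pm1}$. It is generated by the images of the $y_j$, and
it maps onto $M$ with kernel $C/C'$.

By Lemma~\ref{nested}(i) we can compute generators for the $\Lambda$-module of
relations among the $m_j$. Evaluate each of these relations as a product of
conjugates of the $y_j^{\pm1}$, in any order. The results are matrices
$(0,0,c'_j)$, and the $c'_j$ generate $C/C'$ over $\Lambda$. Finally, $\Lambda$
acts on $C$ through $S_0$.
\end{proof}

\subsection{The algorithm}

We retain the notation of the previous subsection.

\bigskip

\noindent${\tt IsMemberTriangular}(g,G)$

\vspace*{1.5mm}

\noindent Input: $g\in\GL(3,\K)$ and
$G=\langle g_1,\ldots,g_r\rangle\leq\T(3,\K)$, where $\K$ is a finitely
generated field.

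\noindent Output: `true' if $g\in G$, and `false' otherwise.

\vspace*{1.5mm}

\begin{enumerate}
\item If $g$ is not upper triangular, or its diagonal is not the diagonal of an
element of $G$, then return `false'. Otherwise find $g'\in G$ with the same
diagonal, and replace $g$ by $g'^{-1}g=(a,b,c)$.
\item Test whether $(a,b)\in M$, by Lemma~\ref{nested}(ii). If not, return
`false'. Otherwise find $y\in N$ with image $(a,b)$, and replace $g$ by
$y^{-1}g=(0,0,c')$.
\item Compute the generators in Lemmas~\ref{derived} and~\ref{centralpart}. Use
Lemma~\ref{nested}(ii) to test whether $c'\in C$, and return the answer.
\end{enumerate}

\bigskip

The elements $g'$ and $y$ are sought only after they are known to exist, so
they can be found by enumerating $G$. Neither replacement affects whether
$g\in G$. Hence the procedure terminates with the correct answer.

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
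If $n\leq3$, embed $\GL(n,\F)$ in $\GL(3,\F)$ and apply Lemma~\ref{triangular}
followed by ${\tt IsMemberTriangular}$. If $\F$ is finite then there is nothing
to prove. If $\F$ is a number field, apply Lemma~\ref{triangular} and Kopytov's
theorem \cite{Kop68} that membership in finitely generated solvable matrix
groups over number fields is decidable.

In every other case $n\geq4$ and $\F$ contains $\Q(x)$ or $\F_p(x)$. By
Theorem~\ref{four}, $\GL(n,\F)$ then has a fixed finitely generated solvable
subgroup in which membership is undecidable.
\end{proof}

\begin{remark}
The groups in Section~\ref{degreefour} have entries with denominators other
than powers of $x$. Over the Laurent polynomial rings $\Z[x^{\pm1}]$ and
$\F_p[x^{\pm1}]$, our results give decidability for solvable groups of degree at
most $3$, and undecidability in degree at least $5$ (Example~\ref{five}). We do
not know the answer in degree $4$ over these two kinds of ring.
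\end{remark}

\end{document}
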